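\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\XMSE}{XMSE}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Excess Mean Squared Error Formula for Empirical Bayes Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The excess mean squared error (XMSE) measures, to second order in the inverse sample size, what an empirical Bayes estimator gains or loses against maximum likelihood. Ju, Wahlberg and Hjalmarsson expressed it as a sum of three terms by means of six Taylor expansions. We give a shorter proof. By Tweedie's formula, the empirical Bayes correction is a multiple of the logarithmic gradient of the smoothed weighting function. One application of the mean value theorem to this gradient yields the XMSE and the limits of all its components. The weighting function may be improper and need only be smooth near the true parameter. The original statement leaves its regularity conditions implicit and is false without them. We state these conditions, show by examples that they cannot be left out, and prove that the tail condition among them is necessary as well as sufficient.
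\end{abstract}

\begin{IEEEkeywords}
Empirical Bayes estimators, Excess mean squared error, Tweedie's formula, Delta method.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{E}{mpirical} Bayes (EB) estimation \cite{Robbins} averages the unknown parameter against the likelihood and a weighting function that is itself tuned to the data. Kernel-based regularization in system identification is a prominent instance \cite{Survey}. In regular problems, the EB and maximum likelihood (ML) estimators have the same mean squared error (MSE) to order $1/N$, where $N$ is the sample size. They must therefore be compared at order $1/N^2$.

For a fixed weighting function, such comparisons are classical. The Bayes estimator of a Gaussian mean is given by Tweedie's formula \cite{Robbins,Brown,Efron}, and its risk by Stein's identity \cite{Stein}. Second-order expansions of the risk appear, e.g., in \cite{Levit}.

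For a data-dependent weighting function, Ju, Wahlberg and Hjalmarsson \cite{JWH} introduced the excess MSE (XMSE) and derived a general formula for it \cite[Theorem~2]{JWH}. Their argument starts from a decomposition of the MSE. It then expands the log-likelihood, two integrands, a reciprocal, and the estimator with frozen and with estimated hyper-parameter, and it differentiates the remainders. The formula is extended in \cite{JWHb} to estimators that differ from the ML estimator by $1/N$ times a function of it, a normalization that we adopt. In \cite{CZ}, the component limits are taken as a hypothesis and used to mix the EB and ML estimators. In \cite{JWHWH}, the formula is specialized to marginal likelihood tuning, for weighting functions with three continuous derivatives and a growth bound. That paper quotes a later version of \cite{JWH}, which we have not seen; our comparisons refer to the version of March 2025.

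In this paper, we prove \cite[Theorem~2]{JWH} without expanding any integral. The contributions are the following.
\begin{enumerate}
\item We obtain all assertions of the theorem from one linearization of Tweedie's formula. No remainder is differentiated, and no result of \cite{JWH} is used.
\item We show that the assumptions listed in \cite{JWH} do not by themselves imply the formula, and we supply the regularity that its derivation leaves implicit.
\item We identify a tail condition that is equivalent to the formula under our other assumptions, and we verify it for regularized estimators.
\end{enumerate}

The tools are known ones: Tweedie's formula, smoothing by a Gaussian kernel, and the delta method with convergence of moments \cite[Section~2.5 and Chapter~3]{Vaart}. One growth estimate adapts a use of Jensen's inequality by Jiang and Zhang \cite{JZ}. The splitting of a risk into a fixed-parameter part and a tuning part by the chain rule is found in \cite{TR}, where it is based on Stein's identity. We avoid that identity because it requires weak differentiability on the whole space, which fails when a minimizer jumps.

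Section~\ref{sec:setting} describes the estimators and gives a motivating example. Section~\ref{sec:main} states the theorem, Section~\ref{sec:scope} examines its assumptions, and Section~\ref{sec:conclusion} concludes. The proofs are collected in Appendix~A.

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\one_A$ for the indicator of an event $A$, and $\sym(M)=M+M^\top$. Limits refer to $N\to\infty$, and $N$ is always taken large enough. The letters $K$ and $a$ stand for positive constants that do not depend on $N,x,\theta,\eta$ and may change from one occurrence to the next.

\section{Empirical Bayes Estimation in Linear Regression}\label{sec:setting}

Consider the model $Y=\Phi\theta_0+E$ with $Y\in\R^N$ and $\theta_0\in\R^n$. For a finite impulse response model, $\Phi$ is the Toeplitz matrix of the inputs, but this structure will play no role.

\begin{assumption}\label{as:model}
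The order $n$ is fixed, $\Phi$ is deterministic with rank $n$, and $E\sim\mathcal N(0,\sigma^2I_N)$ with $\sigma^2>0$ known.
\end{assumption}

\begin{assumption}\label{as:gram}
$\Phi^\top\Phi/N\to\Sigma\succ0$.
\end{assumption}

Let $X=(\Phi^\top\Phi)^{-1}\Phi^\top Y$ be the ML estimator, and put
\begin{gather*}
C_N=N\sigma^2(\Phi^\top\Phi)^{-1}\to C=\sigma^2\Sigma^{-1},\\
Z=\sqrt N(X-\theta_0)\sim\mathcal N(0,C_N).
\end{gather*}

\subsection{Empirical Bayes estimators}

Let $\pi(\theta|\eta)\ge0$ be a possibly improper weighting function with hyper-parameter $\eta\in\cD\subset\R^p$, and let $\varphi_N$ be the density of $\mathcal N(0,C_N/N)$. Since
\[
\|Y-\Phi\theta\|^2=\|Y-\Phi X\|^2+\|\Phi(X-\theta)\|^2,
\]
the likelihood is proportional to $\varphi_N(X-\theta)$. The Bayes estimator for a fixed $\eta$ is therefore $\delta_N(X,\eta)$, where
\begin{align*}
\delta_N(x,\eta)&=\frac{1}{m_N(x,\eta)}\int\theta\,\varphi_N(x-\theta)\pi(\theta|\eta)\,d\theta,\\
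m_N(x,\eta)&=\int\varphi_N(x-\theta)\pi(\theta|\eta)\,d\theta.
\end{align*}
A hyper-parameter estimator is a measurable map $\hat\eta_N:\R^n\to\cD$. Write $\hat\eta=\hat\eta_N(X)$ and $\eta_N=\hat\eta_N(\theta_0)$. The EB estimator, assumed to be defined almost surely, and its frozen version are
\[
\hat\theta=\delta_N(X,\hat\eta),\qquad \hat\theta^\circ=\delta_N(X,\eta_N).
\]

\begin{assumption}\label{as:limits}
The values $\eta_N$ converge to some $\eta_\star\in\cD$, and the Jacobians of $\hat\eta_N$ at $\theta_0$ converge to some $D\in\R^{p\times n}$.
\end{assumption}

\subsection{Excess MSE and its components}

With $\MSE(\hat\theta)=\E\|\hat\theta-\theta_0\|^2$, the quantities studied in \cite{JWH} are
\[
\XMSE(\hat\theta)=\lim_{N\to\infty}N^2[\MSE(\hat\theta)-\MSE(X)]
\]
and the four components
\begin{align*}
\Upsilon_{\rm Bias}&=\E\hat\theta^\circ-\theta_0,\\
\Upsilon_{\rm Var}&=\sym\Cov(\hat\theta^\circ-X,X),\\
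\Upsilon_{\rm VarHPE}&=\sym\Cov(\hat\theta-\hat\theta^\circ,X),\\
\Upsilon_{\rm HOT}&=\Var(\hat\theta-X)+(\E\hat\theta-\theta_0)(\E\hat\theta-\theta_0)^\top\\
&\quad-\Upsilon_{\rm Bias}\Upsilon_{\rm Bias}^\top.
\end{align*}
Their limits involve the function $g(\theta,\eta)=C\nabla_\theta\log\pi(\theta|\eta)$. We denote its value and its two Jacobians at $(\theta_0,\eta_\star)$ by
\begin{gather*}
b=C\nabla_\theta\log\pi,\\
b'_\theta=C\nabla^2_{\theta\theta}\log\pi,\qquad b'_\eta=C\nabla^2_{\theta\eta}\log\pi.
\end{gather*}
The formula of \cite[Theorem~2]{JWH} then reads
\begin{equation}\label{eq:xmse}
\XMSE(\hat\theta)=\|b\|^2+2\Tr(b'_\theta C)+2\Tr(b'_\eta DC).
\end{equation}

\subsection{Motivating example}

Only Assumptions~\ref{as:model}--\ref{as:limits} are listed in \cite[Theorem~2]{JWH}. Any proof of \eqref{eq:xmse} has to use more, even when all functions involved are smooth.

\begin{example}\label{ex:sin}
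Let $n=1$, $\sigma^2=1$, $\theta_0=0$ and $\Phi^\top\Phi=N$ (take the inputs $0,\sqrt2,1,1,\dots$). Let $\pi(\cdot|\eta)$ be the density of $\mathcal N(\eta,1)$, $\eta\in\R$. Then $\hat\theta=(NX+\hat\eta)/(N+1)$. With $\kappa=N/(N+1)$, this gives
\begin{multline}\label{eq:toy}
N^2[\MSE(\hat\theta)-\MSE(X)]\\
=\kappa^2\E(\hat\eta-X)^2+2\kappa\,(N\E[\hat\eta X]-1).
\end{multline}
If $\eta_\star=0$, the right side of \eqref{eq:xmse} is $2D-2$. For $\hat\eta_N(x)=\sin(Nx)/N$ we have $D=1$, so \eqref{eq:xmse} predicts $0$. However, $|N\E[\hat\eta X]|\le\E|X|\to0$, so the XMSE is $-2$.
\end{example}

\section{Excess MSE from a Single Linearization}\label{sec:main}

The derivation in \cite[Section~A.4]{JWH} differentiates integrals of $\pi$, linearizes $\hat\eta$ in probability, and takes expectations of the remainders. We now give conditions under which such steps are legitimate.

\begin{assumption}\label{as:weight}
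There are $r,c>0$ and a compact convex neighborhood $\cH$ of $\eta_\star$, relative to $\cD$, with the following properties.
\begin{enumerate}
\item For $\|\theta-\theta_0\|\le3r$ and $\eta\in\cH$, $\pi$ is positive, and $\pi$ and $\nabla_\theta\pi$ are continuously differentiable in $(\theta,\eta)$.
\item For almost every $\theta$, $\pi(\theta|\cdot)$ is continuously differentiable on $\cH$ with $\pi+\|\nabla_\eta\pi\|\le M(\theta)$, where $\int M(\theta)e^{-c\|\theta\|^2}d\theta<\infty$.
\end{enumerate}
\end{assumption}

This assumption is implied by the smoothness and growth conditions of \cite{JWHWH}. It admits improper weighting functions, as well as kinks and integrable poles away from $\theta_0$. Item 2) is relaxed further in Remark~\ref{rem:weak}.

\begin{assumption}\label{as:lin}
The vector $\Delta=\sqrt N(\hat\eta-\eta_N)$ satisfies:
\begin{enumerate}
\item $\Delta-DZ\to0$ in probability;
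\item $\min(\|\Delta\|,\sqrt N)$ is bounded in $L^q$ for some $q>2$.
\end{enumerate}
\end{assumption}

If $\hat\eta_N$ does not depend on $N$, Assumption~\ref{as:lin} follows from Assumption~\ref{as:limits}; see Section~\ref{sec:scope}. We work on the set and the event
\[
\cU=\{x:\|x-\theta_0\|\le r\}\times\cH,\qquad A=\{(X,\hat\eta)\in\cU\},
\]
and study the normalized correction
\begin{gather*}
g_N(x,\eta)=N[\delta_N(x,\eta)-x],\\
G=g_N(X,\hat\eta)=N(\hat\theta-X).
\end{gather*}
The first lemma is deterministic.

\begin{lemma}\label{lem:det}
Under Assumptions~\ref{as:model}, \ref{as:gram} and \ref{as:weight}:
\begin{enumerate}
\item[(a)] $g_N$ is continuously differentiable on $\cU$, and $g_N$ and its Jacobian converge uniformly on $\cU$ to $g$ and its Jacobian;
\item[(b)] $\|g_N(x,\eta)\|\le KN(1+\|x\|)$ for all $x\in\R^n$, $\eta\in\cH$.
\end{enumerate}
\end{lemma}

The second lemma is the only expansion that we need.

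\begin{lemma}\label{lem:lin}
Let Assumptions~\ref{as:model}--\ref{as:lin} hold, and put $J=b'_\theta+b'_\eta D$ and $b_N=g_N(\theta_0,\eta_N)$. Then $b_N\to b$ and
\begin{equation}\label{eq:lin}
G\one_A=b_N+N^{-1/2}(JZ+\rho),\qquad \E\|\rho\|^2\to0.
\end{equation}
Moreover, for every $s<q/2$,
\begin{equation}\label{eq:rare}
\E[(1+\|Z\|^2)\one_{A^c}]=o(N^{-s}).
\end{equation}
\end{lemma}

The contribution of the rare event $A^c$ is measured by
\[
\tau_N=\big(\E[\|G\|^2\one_{A^c}]\big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:model}--\ref{as:lin} hold.
\begin{enumerate}
\item[(i)] At $x=\theta_0$, and for every $\eta\in\cH$,
\begin{align*}
N(\delta_N-\theta_0)&\to\sigma^2\Sigma^{-1}\nabla_\theta\log\pi(\theta_0|\eta),\\
N(\partial\delta_N/\partial x-I_n)&\to\sigma^2\Sigma^{-1}\nabla^2_{\theta\theta}\log\pi(\theta_0|\eta),\\
N\,\partial\delta_N/\partial\eta&\to\sigma^2\Sigma^{-1}\nabla^2_{\theta\eta}\log\pi(\theta_0|\eta).
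\end{align*}
\item[(ii)] $N\Upsilon_{\rm Bias}\to b$ and $N^2\Upsilon_{\rm Var}\to\sym(b'_\theta C)$.
\item[(iii)] If $\tau_N\to0$, then $N^2\Upsilon_{\rm VarHPE}\to\sym(b'_\eta DC)$ and $N^2\Upsilon_{\rm HOT}\to0$.
\item[(iv)] Formula \eqref{eq:xmse} holds if and only if $\tau_N\to0$.
\end{enumerate}
\end{theorem}

Parts (i)--(iv) contain every conclusion of \cite[Theorem~2]{JWH}, where the three limits $b$, $\sym(b'_\theta C)$ and $\sym(b'_\eta DC)$ are called XBias, XVar and XVarHPE. By (iv), requiring $\tau_N\to0$ excludes no estimator for which the formula is true. The three terms of \eqref{eq:xmse} can be read off from \eqref{eq:lin}:
\begin{itemize}
\item[-] the constant term gives the squared bias $\|b\|^2$;
\item[-] the slope $b'_\theta$, which is present for a frozen hyper-parameter, gives $2\Tr(b'_\theta C)$;
\item[-] the slope $b'_\eta D$, which the chain rule adds when the hyper-parameter is estimated, gives $2\Tr(b'_\eta DC)$.
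\end{itemize}

\section{Scope of the Assumptions}\label{sec:scope}

This section is not needed for the proof of Theorem~\ref{thm:main}. We first show that the added conditions hold in the usual settings, and then that they cannot be omitted.

\subsection{Sufficient conditions}

\begin{corollary}\label{cor:suff}
Let Assumptions~\ref{as:model}--\ref{as:weight} hold, and suppose that, as $x\to\theta_0$ and $N\to\infty$ jointly,
\begin{equation}\label{eq:unif}
\hat\eta_N(x)-\eta_N=D(x-\theta_0)+o(\|x-\theta_0\|).
\end{equation}
Then Assumption~\ref{as:lin} holds. In addition, $\tau_N\to0$ in each of the following cases:
\begin{enumerate}
\item $\pi(\cdot|\eta)$ is the density of $\mathcal N(0,P(\eta))$ for every $\eta\in\cD$;
\item $\pi$ is bounded away from zero for $\|\theta-\theta_0\|\le r$, $\eta\in\cD$, and $\sup_{\eta\in\cD}\int\pi(\theta|\eta)e^{-c\|\theta\|^2}d\theta<\infty$.
\end{enumerate}
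\end{corollary}

For a rule that does not depend on $N$, \eqref{eq:unif} just says that $D$ is its Jacobian. The condition also holds for nondegenerate minimizers.

\begin{remark}
Let $\hat\eta_N(x)$ minimize $F_N(x,\cdot)$ over a compact $\cD$. Suppose that $F_N$ converges to a continuous $W$, uniformly in $\eta\in\cD$ and in $x$ near $\theta_0$, and that $\nabla_\eta F_N\to\nabla_\eta W$ in $C^1$ near $(\theta_0,\eta_\star)$. Suppose also that $\eta_\star$ is the only minimizer of $W(\theta_0,\cdot)$, is interior, and has Hessian $W_{\eta\eta}\succ0$. Then $\hat\eta_N(x)\to\eta_\star$ in the joint limit. Subtracting the stationarity conditions at $x$ and at $\theta_0$ gives
\[
(W_{\eta\eta}+o(1))(\hat\eta_N(x)-\eta_N)=-(W_{\eta x}+o(1))(x-\theta_0).
\]
This is \eqref{eq:unif} with $D=-W_{\eta\eta}^{-1}W_{\eta x}$, the value found in \cite[Corollary~2.3]{JWH}.

If $P$ is positive definite and twice continuously differentiable on $\cD$, the scaled EB and unbiased risk criteria in \cite[Remark~2]{JWH} converge in the required way. Indeed, after normalization they are smooth functions of $(x,P(\eta),C_N,1/N)$. The exact generalized cross-validation minimizer also depends on the residual $\|Y-\Phi X\|^2$, so it is not of the form $\hat\eta_N(X)$ to which the theorem refers.
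\end{remark}

\subsection{Counterexamples}

Assumption~\ref{as:weight}.1 provides the derivatives that appear in \eqref{eq:xmse}. Each of the other added conditions is the only one to fail in some counterexample. For Assumption~\ref{as:lin}.1, this is Example~\ref{ex:sin}.

\begin{example}
We keep the regression model of Example~\ref{ex:sin}, and its weighting function in the first two items.
\begin{enumerate}
\item \emph{Assumption~\ref{as:lin}.2.} Let $\hat\eta_N(x)=1$ if $1\le\sqrt Nx\le1+N^{-1/2}$, and $\hat\eta_N(x)=0$ otherwise. Then $D=0$ and $\E\hat\eta^2\to0$, but $N\E[\hat\eta X]\to\phi(1)$, where $\phi$ is the standard normal density. By \eqref{eq:toy}, the XMSE is $2\phi(1)-2$ instead of $-2$.
\item \emph{The condition $\tau_N\to0$.} For $\hat\eta_N(x)=e^{x^4}-1$, the MSE is infinite for every $N$.
\item \emph{Assumption~\ref{as:weight}.2.} Let $\pi(\theta|0)=1$ and $\pi(\theta|\eta)=1+e^{1/\eta^2}\one_{[1,2]}(\theta)$ for $\eta\ne0$, and take $\hat\eta_N\equiv1/N$. Formula \eqref{eq:xmse} predicts $0$. However, the posterior mass of $[1,2]$ tends to one uniformly for $|X|\le1$, so $\hat\theta$ is not even consistent.
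\end{enumerate}
\end{example}

\section{Conclusion}\label{sec:conclusion}

The XMSE formula of \cite{JWH} follows from the convergence of Tweedie's correction, together with its first derivatives, and from the mean value theorem. The frozen estimator is a special case of the general one, so a single expansion gives all four component limits. The argument also makes the required regularity explicit and shows exactly when rare events can be neglected.

\section*{Appendix A}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proof of Lemma~\ref{lem:det}}

(a) From $N(\theta-x)\varphi_N(x-\theta)=C_N\nabla_x\varphi_N(x-\theta)$ we get Tweedie's formula,
\[
g_N=C_N\nabla_xm_N/m_N.
\]
We have $C_N\to C$, and $\pi$ is bounded away from zero on $\cU$. It therefore suffices to show that $\partial m_N\to\partial\pi$ uniformly on $\cU$ for
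\[
\partial\in\{1,\ \partial_{x_i},\ \partial_{\eta_k},\ \partial_{x_j}\partial_{x_i},\ \partial_{\eta_k}\partial_{x_i}\}.
\]
Choose a smooth $\chi:\R^n\to[0,1]$ that equals $1$ for $\|\theta-\theta_0\|\le2r$ and $0$ for $\|\theta-\theta_0\|\ge3r$. Split $\pi=\chi\pi+(1-\chi)\pi$.

The first piece contributes $\E[\partial(\chi\pi)(x-Z/\sqrt N,\eta)]$ to $\partial m_N$. Since $\partial(\chi\pi)$ is bounded and uniformly continuous, this tends to $\partial\pi$ uniformly on $\cU$.

In the second piece, let the $x$-derivatives act on $\varphi_N$. Here $\|x-\theta_0\|\le r$ and $\|\theta-\theta_0\|\ge2r$, so $\|x-\theta\|^2\ge a(1+\|\theta\|^2)$. Hence $\varphi_N(x-\theta)$ and its derivatives of order at most two are bounded by
\[
KN^{n/2+1}e^{-aN\|x-\theta\|^2}\le Ke^{-aN}e^{-c\|\theta\|^2}.
\]
By Assumption~\ref{as:weight}.2, this piece contributes $O(e^{-aN})$. The same bounds justify differentiation under the integral sign and give continuity of the derivatives.

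(b) Put $Q(\theta)=N(\theta-x)^\top C_N^{-1}(\theta-x)$, which lies between $aN\|\theta-x\|^2$ and $KN\|\theta-x\|^2$. The point $\delta_N$ is the mean of the density proportional to $e^{-Q/2}\pi$, and $e^{Q/4}$ is convex. Jensen's inequality gives
\[
e^{Q(\delta_N)/4}\le\frac{\int e^{-Q/4}\pi\,d\theta}{\int e^{-Q/2}\pi\,d\theta}\le\frac{Ke^{2c\|x\|^2}}{a\,e^{-KN(1+\|x\|^2)}}.
\]
For the numerator we used $Q/4\ge2c\|\theta-x\|^2\ge c\|\theta\|^2-2c\|x\|^2$. For the denominator we kept only the ball $\|\theta-\theta_0\|\le r$. Taking logarithms and dividing by $N$ gives $\|\delta_N-x\|^2\le K(1+\|x\|^2)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:lin}}

Lemma~\ref{lem:det}(a) and $\eta_N\to\eta_\star$ give $b_N\to b$. Put $R=\|Z\|+\min(\|\Delta\|,\sqrt N)$, which is bounded in $L^q$. On $A^c$ we have $R\ge a\sqrt N$, so $\mathbb P(A^c)=O(N^{-q/2})$ by Markov's inequality. All moments of $Z$ are bounded, so H\"older's inequality gives \eqref{eq:rare}.

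On $A$, the segment from $(\theta_0,\eta_N)$ to $(X,\hat\eta)$ lies in $\cU$. The mean value theorem in integral form gives
\begin{equation}\label{eq:mvt}
\sqrt N(G-b_N)=\bar J_xZ+\bar J_\eta\Delta,
\end{equation}
where $\bar J_x$ and $\bar J_\eta$ are the averages of the two Jacobians of $g_N$ along the segment. The segment shrinks to $(\theta_0,\eta_\star)$ in probability. By Lemma~\ref{lem:det}(a), $\bar J_x$ and $\bar J_\eta$ are therefore bounded and tend in probability to $b'_\theta$ and $b'_\eta$. Assumption~\ref{as:lin}.1 now shows that
\[
\rho=\sqrt N(G\one_A-b_N)-JZ\to0\quad\text{in probability}.
\]
Moreover, $\|\rho\|\le KR$. On $A$ this follows from \eqref{eq:mvt}, since there $\|\Delta\|\le K\sqrt N$. On $A^c$ it follows from $\sqrt N\le KR$. Thus $\rho$ is bounded in $L^q$ with $q>2$, so $\|\rho\|^2$ is uniformly integrable and $\E\|\rho\|^2\to0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

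Part (i) is Lemma~\ref{lem:det}(a) at $x=\theta_0$. Since $\E Z=0$ and $\E ZZ^\top=C_N$, \eqref{eq:lin} gives
\begin{equation}\label{eq:near}
G\one_A\to b\ \text{in }L^2,\qquad\sqrt N\,\E[GZ^\top\one_A]\to JC.
\end{equation}
If $\tau_N<\infty$, the Cauchy--Schwarz inequality and \eqref{eq:rare} with $s=1$ give
\begin{equation}\label{eq:far}
\sqrt N\,\|\E[GZ^\top\one_{A^c}]\|\le\tau_N\cdot o(1).
\end{equation}
Expanding the square of $\hat\theta-\theta_0=Z/\sqrt N+G/N$, we obtain
\begin{align*}
N^2[&\MSE(\hat\theta)-\MSE(X)]=\E\|G\|^2+2\sqrt N\,\E[Z^\top G]\\
&=\|b\|^2+2\Tr(JC)+\tau_N^2+o(1)(1+\tau_N).
\end{align*}
The right side tends to $\|b\|^2+2\Tr(JC)$ exactly when $\tau_N\to0$. If $\tau_N=\infty$, the MSE is infinite. This proves (iv).

When $\tau_N\to0$, \eqref{eq:near} and \eqref{eq:far} combine to
\begin{equation}\label{eq:all}
G\to b\ \text{in }L^2,\qquad\sqrt N\,\E[GZ^\top]\to JC.
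\end{equation}
The constant rule $x\mapsto\eta_N$ satisfies Assumptions~\ref{as:limits} and \ref{as:lin} with $D=0$ and any $q$. Its own $\tau_N$ tends to zero, by Lemma~\ref{lem:det}(b) and \eqref{eq:rare} with $s=2$. Hence \eqref{eq:all} always holds for $G^\circ=N(\hat\theta^\circ-X)$, with $b'_\theta$ in place of $J$. Parts (ii) and (iii) follow at once:
\begin{align*}
N\Upsilon_{\rm Bias}&=\E G^\circ\to b,\\
N^2\Upsilon_{\rm Var}&=\sym(\sqrt N\,\E[G^\circ Z^\top])\to\sym(b'_\theta C),\\
N^2\Upsilon_{\rm VarHPE}&=\sym(\sqrt N\,\E[(G-G^\circ)Z^\top])\\
&\to\sym(b'_\eta DC),\\
N^2\Upsilon_{\rm HOT}&=\E[GG^\top]-(\E G^\circ)(\E G^\circ)^\top\to0.
\end{align*}
\hfill$\square$

\begin{remark}\label{rem:weak}
Except for the last limit in (i), the theorem remains true if Assumption~\ref{as:weight}.2 is replaced by $\sup_{\eta\in\cH}\int\pi(\theta|\eta)e^{-c\|\theta\|^2}d\theta<\infty$. Indeed, let $\tilde g_N$ be formed from $\chi\pi$. The proof of Lemma~\ref{lem:det}(a) shows that $\tilde g_N$ has the stated convergence, and that $g_N-\tilde g_N$ and its $x$-derivative are $O(e^{-aN})$ on $\cU$. Using $\tilde g_N$ in \eqref{eq:mvt} changes $\rho$ by $o(1)$ uniformly, and Lemma~\ref{lem:det}(b) is unaffected. Kinks and supports that move with $\eta$ are thus covered as well.
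\end{remark}

\subsection{Proof of Corollary~\ref{cor:suff}}

Setting $x=X$ in \eqref{eq:unif} gives Assumption~\ref{as:lin}.1. Condition \eqref{eq:unif} also gives $\|\hat\eta_N(x)-\eta_N\|\le K\|x-\theta_0\|$ on a fixed ball around $\theta_0$. Therefore $\min(\|\Delta\|,\sqrt N)\le K\|Z\|$ everywhere, and Assumption~\ref{as:lin}.2 holds for every $q$.

By \eqref{eq:rare} with $s=2$, we have $\tau_N\to0$ as soon as the bound of Lemma~\ref{lem:det}(b) holds for all $\eta\in\cD$. In case 2), the proof of that bound applies without change. In case 1), with $V=C_N/N$,
\[
\delta_N-x=-V^{1/2}\big(I_n+V^{-1/2}P(\eta)V^{-1/2}\big)^{-1}V^{-1/2}x.
\]
The middle factor is a contraction and the condition number of $V$ is bounded, so $\|\delta_N-x\|\le K\|x\|$. \hfill$\square$

\end{document}
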